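\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,framed}
\usepackage[colorlinks=true,linkcolor=red!60!black,citecolor=green!45!black]{hyperref}
\definecolor{shadecolor}{gray}{0.9}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\Gf}{G\setminus f}
\newcommand{\up}[1]{\lceil #1\rceil_\delta}
\newcommand{\Lfirst}{\mathcal{L}^{\mathtt{first}}}
\newcommand{\Lvia}{\mathcal{L}^{\mathtt{via}}}
\newcommand{\Lend}{\mathcal{L}^{\mathtt{end}}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A Short Proof of Fault-Tolerant Labeling for\\
Approximate Distances in Directed Planar Graphs}
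\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boneh, Chechik, Golan, Mozes and Weimann proved that every weighted directed
planar graph $G$ has vertex labels of size $\tilde O(\mathsf{poly}(1/\eps))$
such that the labels of $s$, $t$ and $f$ determine, up to a factor $1+\eps$,
the distance from $s$ to $t$ after $f$ fails. We give a short proof of this
theorem. It rests on one labeling scheme that works in every directed graph.
The only external tool is the classical planar separator made of root paths.
\end{abstract}

\section{Introduction}

When a node of a network fails, one would like to know the new distances
without consulting a central database. A \emph{fault-tolerant distance
labeling} makes this possible. Each vertex of a graph $G$ receives a short
string, and the distance from $s$ to $t$ in $\Gf$ is computed from the strings
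of $s$, $t$ and $f$ alone. This paper concerns $(1+\eps)$-approximate labels
for directed planar graphs. We begin with the results closest to ours.

\step{Labeling for planar graphs without failures.}
Exact distances in weighted planar graphs need labels of $\Omega(\sqrt n)$
bits~\cite{GPPR04}. Thorup~\cite{Tho04} showed that polylogarithmic labels
suffice for reachability and for $(1+\eps)$-approximate distances, even in the
directed case.

\step{Oracles and labeling for planar graphs with failures.}
For undirected planar graphs, Abraham, Chechik and Gavoille~\cite{ACG12} gave
polylogarithmic approximate labels that tolerate any set of failures. For
directed planar graphs and one failure, exact labels of size
$\tilde O(n^{2/3})$ are known~\cite{BCGMW22}. Reachability under one failure
was solved near-optimally, first by an oracle~\cite{IKP21} and then by
labels~\cite{CMW23}. Finally, Boneh, Chechik, Golan, Mozes and
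Weimann~\cite{BCGMW25} obtained $(1+\eps)$-approximate labels of size
$\tilde O(\mathsf{poly}(1/\eps))$.

\step{Single-source labeling for general directed graphs.}
If the source is fixed, planarity is unnecessary. Baswana, Choudhary, Hussain
and Roditty~\cite{BCHR20} gave polylogarithmic approximate labels for one
source and one failure in any weighted digraph. Harada et al.~\cite{HKIM24}
constructed a corresponding oracle in near-linear time.

\step{The remaining question.}
The proof in~\cite{BCGMW25} is the only one we know of its theorem, and it is
long. It reduces the problem to a series of specialized schemes. These use
four different ``good cross--bad cross'' potential arguments, the
Erd\H{o}s--Szekeres theorem, a laminar structure of detours, and a separate
treatment of vertices that lie in many pieces of the decomposition. Is this
machinery needed?

\step{Our results.}
It is not. We prove the main theorem of~\cite{BCGMW25} (their Theorem~5.1) in
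full, including the polylogarithmic query time, with none of these
ingredients; see Theorem~\ref{thm:main}. The proof consists of Thorup's
reduction to short paths and two lemmas. One of the lemmas holds in arbitrary
digraphs, and the other follows from it by a connectivity argument.

\section{Technical Overview}

Suppose the answer is about $r$, so that an additive error of $O(\eps r)$ is
acceptable. By Thorup's reduction, we may assume that the replacement path $R$
from $s$ to $t$ meets a known directed path $P$ of negligible length. Without
failures, it is enough to know, for each length budget, the first vertex of $P$
that $s$ reaches and the last vertex of $P$ that reaches $t$.

\subsection{Failures off the path}

We show that these vertices can be found, up to a small excess in the budget,
after any one failure in \emph{any} digraph (Lemma~\ref{lem:first}). We choose
shortest-path trees directed into vertices of $P$, so that each vertex is in
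few trees and each source has a good route to $P$ in one of them. If $f$ lies
on the route of $s$, then a centroid decomposition of the tree gives a vertex
$c$ between $s$ and $f$ that both of them know. The replacement path either
meets the route between $c$ and $f$, or avoids it from $c$ onwards, or rejoins
it beyond $f$. In each case $s$ or $f$ can afford to store the answer. This
settles every query in which $R$ meets a known path that does not contain $f$.

\subsection{Failures on the path}

If $f\in P$, the first vertex that $s$ reaches may lie before $f$, where it is
of no use. We reduce this case to the previous one. By symmetry, $R$ meets $P$
after $f$. The last vertex of $P$ that reaches $t$ is then also after $f$, and
can take the place of $t$. So we may assume that $t$ and $f$ both lie on $P$.

Now decompose the graph again, using separators that end on $P$, and consider
the smallest piece containing $s$, $t$ and $f$. The separators of this piece
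and its ancestors cut $P$ into few intervals. If $R$ met only the interval of
$f$, and no separator, then the three vertices would lie in a smaller piece.
Hence $R$ meets a path that is known to all three and does not contain $f$
(Lemma~\ref{lem:end}).

\subsection{Relation to earlier techniques}

The reduction to short paths and the use of first vertices are
Thorup's~\cite{Tho04}. From~\cite{BCGMW25} we take the relaxed first-vertex
problem, setting a path's length to zero, and storing labels inside labels.
That paper also uses canonical routes of small overlap, and splits into three
cases according to where $R$ meets the route. Our choice of trees adapts the
dyadic pruning in Bernstein's progressive Dijkstra algorithm~\cite{Ber10} and
in Thorup's construction. Centroids of shortest-path trees are used for
replacement paths in~\cite{GV12,HKIM24}, and when $P$ is a single vertex,
Lemma~\ref{lem:first} is an additive version of the labels of~\cite{BCHR20}.
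What is new is that Lemma~\ref{lem:first} holds for all sources and failures
without planarity, and that a failure on $P$ reduces to it.

\section{Preliminaries}

Graphs have at most $n$ vertices and non-negative edge lengths. In a digraph,
paths are directed and may consist of one vertex. We write $P[u,v]$ for a
subpath, $u\le_P v$ if $u$ is not later than $v$ on $P$, and $G_{rev}$ for $G$
with its edges reversed. A distance to or from a deleted vertex is $\infty$. An
\emph{estimate} for $(s,t,f)$ in $G$ is a value, possibly $\infty$, that is at
least $\dist_{\Gf}(s,t)$. We assume $f\notin\{s,t\}$, as otherwise the answer
is $\infty$.

Fix $0<\eps\le1$ and put $k=\lceil 16/\eps\rceil$. The lemmas below refer to a
\emph{scale} $r>0$. Put $\delta=r/k$ and $\Gamma=\{0,\delta,2\delta,\dots,2r\}$,
and let $\up{x}$ be $x$ rounded up to a multiple of $\delta$. A path is
\emph{short} if its length is at most $\delta$. A path of length at most $r$
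splits into at most $k+1$ vertex-disjoint short paths: group the vertices by
$\lfloor x/\delta\rfloor$, where $x$ is the length of the prefix ending at the
vertex. If $G^0$ is obtained from $G$ by \emph{zeroing} a short path, that is,
by giving its edges length $0$, then
\begin{equation}\label{eq:zero}
\dist_{G^0\setminus f}(u,v)\le\dist_{\Gf}(u,v)\le\dist_{G^0\setminus f}(u,v)+\delta ,
\end{equation}
because a simple path uses each edge at most once.

Sizes are counted in words of $O(\log(nk))$ bits, and lengths are stored as
multiples of $\delta$. Each part of a label names its owner and the structure
it refers to. In a scheme built for a path $P$, every vertex of $P$ is written
together with its index on $P$. The contents of labels are shaded in gray.

\step{The decomposition tree.}
A \emph{root path} of a rooted tree joins a vertex to the root. A
\emph{vertical path} is a subpath of a root path. We use the following form of
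the Lipton--Tarjan separator~\cite{LT79}.

\begin{lemma}[{\cite[Lemma 2.3]{Tho04}}]\label{lem:sep}
Let $U$ be an undirected planar graph with a rooted spanning tree and
non-negative vertex weights. There are three root paths whose removal leaves
only components with at most half of the total weight.
\end{lemma}

\begin{lemma}\label{lem:decomp}
Let $U$ be an undirected planar graph with a rooted spanning tree. There is a
tree of vertex sets, called \emph{pieces}, with root $V(U)$ and depth
$O(\log n)$, with the following property. Each piece $C$ has a \emph{separator}
$S(C)\subseteq C$ that is a union of at most three vertical paths, and the
children of $C$ are the components of $U[C\setminus S(C)]$.
\end{lemma}

\begin{proof}
Work top-down. We maintain that the union $\Sigma$ of the separators strictly
above $C$ is a union of root paths, and that $C$ is a component of
$U\setminus\Sigma$. Apply Lemma~\ref{lem:sep} with weight $1$ on $C$ and $0$
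elsewhere, and let $S(C)$ be the part of the three root paths that lies in $C$.
The part of a root path outside $\Sigma$ is a vertical path, so it is either
contained in $C$ or disjoint from $C$. Hence $S(C)$ has the required form and
the invariant is preserved. Each child has at most $|C|/2$ vertices.
\end{proof}

The pieces containing a given vertex form a chain of length $O(\log n)$. Let
$\Sigma(C)$ be the union of the separators of $C$ and of its ancestors. By
construction,
\begin{equation}\label{eq:child}
\text{a connected subgraph of $U$ that meets $C$ and avoids $\Sigma(C)$ lies in a child of $C$.}
\end{equation}

\step{Thorup's reduction to short paths.}
The next lemma is implicit in~\cite{Tho04}. We include its proof.

\begin{lemma}\label{lem:cover}
For a planar digraph $G$ and a scale $r$, there is a family of pairs $(H,P)$,
where $H$ is a subgraph of $G$ and $P$ is a short path in $H$, such that:
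\begin{enumerate}
\item each vertex belongs to $H$ for $O(k\log n)$ pairs;
\item for each path $R$ of length at most $r$, some pair has $R\subseteq H$ and
$R\cap P\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the edges longer than $r$ and treat each weakly connected component
separately. Let $L_0=\{v_0\}$ for an arbitrary vertex $v_0$, and write
$L_{<i}=L_0\cup\dots\cup L_{i-1}$. For $i\ge1$, the layer $L_i$ consists of the
vertices outside $L_{<i}$ whose distance \emph{to} $L_{<i}$ (for odd $i$) or
\emph{from} $L_{<i}$ (for even $i$) is at most $r$. The layers exhaust the
component. Attach each $L_i$ to $L_{<i}$ by a shortest-path forest. Ignoring
directions, this gives a spanning tree rooted at $v_0$. Each $L_{<i}$ is a
subtree, and a vertical path meets each layer in at most one directed path, of
length at most $r$.

Let $U_i$ be the undirected graph on $L_{<i+3}$ with $L_{<i}$ contracted into
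an artificial root (nothing is contracted if $i=0$). It is planar and inherits
a spanning tree. Apply Lemma~\ref{lem:decomp} to it. For each piece $C$,
disregard the artificial root, split $S(C)$ into $O(k)$ short paths $P$, and
form the pairs $(G[C],P)$. Each vertex is in at most three graphs $U_i$, which
gives property~1.

Let $L_i$ be the lowest layer that $R$ meets. Every vertex of $R$ has distance
at most $r$ to or from $L_i$. One of $i+1,i+2$ is odd and the other is even, so
$R$ lies in $L_i\cup L_{i+1}\cup L_{i+2}$. Let $C$ be the smallest piece of
$U_i$ containing $R$. Then $R$ meets $S(C)$, since otherwise it would lie in a
child of $C$.
\end{proof}

\section{Approximate Distance Labeling}

We normalize the positive edge lengths to lie in $[1,M]$. As
in~\cite{BCGMW25}, the notation $\tilde O$ hides powers of $\log(nM)$.

\begin{theorem}\label{thm:main}
Every weighted directed planar graph $G$ has vertex labels of size
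\[
O\bigl(\eps^{-6}\log^9 n\,\log(nM)\bigr)=\tilde O(\mathsf{poly}(1/\eps))
\]
such that, from the labels of any $s$, $t$ and $f$, one can compute in time
$\tilde O(\mathsf{poly}(1/\eps))$ a value $D$ with
$\dist_{\Gf}(s,t)\le D\le(1+\eps)\,\dist_{\Gf}(s,t)$.
\end{theorem}

With unit lengths and $\eps=1$, this also gives fault-tolerant reachability
labels of size $\tilde O(1)$.

\subsection{Reduction to two labeling schemes}

The first scheme does not use planarity. It is constructed in
Section~\ref{sec:first}.

\begin{lemma}\label{lem:first}
Let $G$ be any digraph and $P$ a path of length $0$ in $G$. There is a labeling
$\Lfirst_{G,P}$ of size $O(k^2\log^3 n)$ such that the labels of any two
vertices $s\ne f$ yield a list of pairs $(b,\ell)$, where $b\in P$ is written
in one of the two labels, and:
\begin{enumerate}
\item[(a)] every pair satisfies $\dist_{\Gf}(s,b)\le\ell<\infty$;
\item[(b)] for every $p\in P$ with $\dist_{\Gf}(s,p)\le r$, some pair satisfies
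$b\le_P p$ and $\ell\le\dist_{\Gf}(s,p)+2\delta$.
\end{enumerate}
\end{lemma}

We call this the \emph{forward list} of $s$. Applying the lemma to $G_{rev}$
gives the \emph{backward list} of a vertex $t$. It bounds distances from $P$ to
$t$, and has $b\ge_P p$ in~(b).

\begin{corollary}\label{cor:via}
Let $G$ be any digraph and $Q$ a short path in $G$. There is a labeling
$\Lvia_{G,Q}$ of size $O(k^2\log^3 n)$ such that, if $f\notin Q$, the labels of
$s,t,f$ yield an estimate for $(s,t,f)$. It is at most $\len(R)+5\delta$ for
every $s$-to-$t$ path $R$ in $\Gf$ that meets $Q$ and has length at most $r$.
\end{corollary}

\begin{proof}
Zero $Q$, and store the $\Lfirst$ labels for the resulting graph and for its
reverse. Return the minimum of $\ell+\ell'+\delta$ over all $(a,\ell)$ in the
forward list of $s$ and $(b,\ell')$ in the backward list of $t$ with
$a\le_Q b$. Since $Q[a,b]$ avoids $f$, this is an estimate by~(a)
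and~\eqref{eq:zero}. If $R$ meets $Q$ at $p$, then~(b) provides pairs with
$a\le_Q p\le_Q b$ and $\ell+\ell'\le\len(R)+4\delta$.
\end{proof}

The second scheme handles a failure on the path when the target is on the path
too. It is constructed in Section~\ref{sec:end}.

\begin{lemma}\label{lem:end}
Let $G$ be a planar digraph and $P$ a short path in $G$. There is a labeling
$\Lend_{G,P}$ of size $O(k^3\log^5 n)$ such that, if $t,f\in P$, the labels of
$s,t,f$ yield an estimate for $(s,t,f)$. It is at most
$\dist_{\Gf}(s,t)+5\delta$ whenever $\dist_{\Gf}(s,t)\le r$.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the scales $r=1,2,4,\dots,2^{\lceil\log_2(nM)\rceil}$, and at each scale
take the pairs $(H,P)$ of Lemma~\ref{lem:cover}. Add to each $H$ an isolated
dummy vertex $*$, and let $H^0$ be $H$ with $P$ zeroed.

\begin{shaded}
\noindent For each scale in turn, and each pair $(H,P)$ with $v\in H$, the
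vertex $v$ stores:
\begin{enumerate}
\item the labels $\Lvia_{H,P}$ of $v$ and of $*$;
\item its $\Lend$ labels for $P$ in $H^0$ and in $H^0_{rev}$;
\item its $\Lfirst$ labels for $P$ in $H^0$ and in $H^0_{rev}$, in which every
vertex of $P$ that is written is accompanied by its own item~2.
\end{enumerate}
\end{shaded}

\step{Size.}
Item~3 dominates, with $O(k^2\log^3n\cdot k^3\log^5n)$ words. There are
$O(k\log n)$ pairs per scale and $O(\log(nM))$ scales.

\step{Decoding.}
For each scale and each pair $(H,P)$ with $s,t\in H$, we produce candidates.
\begin{itemize}
\item If $f\notin P$, the candidate is the estimate given by item~1, with $*$
in place of $f$ if $f\notin H$.
\item If $f\in P$, compute the backward list of $t$ in $H^0$. For each of its
pairs $(b,\ell)$ we have $b\ne f$ by~(a), and we hold the $\Lend$ labels of
$s$, $b$ and $f$. They give an estimate $e$ for $(s,b,f)$ in $H^0$, and
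$e+\ell+\delta$ is a candidate. Do the same in $H^0_{rev}$ with $s$ and $t$
exchanged.
\end{itemize}
Return the smallest candidate, or $\infty$ if there is none, or $0$ if it is
less than $1$. This procedure and the decoders it calls take time polynomial in
the size of the three labels.

\step{Correctness.}
Let $d=\dist_{\Gf}(s,t)$. Every candidate is at least
$\dist_{H\setminus f}(s,t)\ge d$, where we use~\eqref{eq:zero} when $f\in P$.
A candidate below $1$ therefore forces $d=0$. So the output is at least $d$.

Suppose $d<\infty$. Let $R$ be a shortest $s$-to-$t$ path in $\Gf$, and let $r$
be the smallest scale with $r\ge d$. Take a pair $(H,P)$ such that
$R\subseteq H$ and $R$ meets $P$, say at $p$. We claim that some candidate is
at most $d+8\delta$. If $f\notin P$, this follows from Corollary~\ref{cor:via}.
Otherwise, by symmetry under reversal, assume $f<_P p$. The backward list of
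$t$ has a pair $(b,\ell)$ with $b\ge_P p$ and $\ell\le\len(R[p,t])+2\delta$.
The path $P[p,b]$ avoids $f$, so
$\dist_{H^0\setminus f}(s,b)\le\len(R[s,p])\le r$. Lemma~\ref{lem:end} gives
$e\le\len(R[s,p])+5\delta$, and the claim follows.

Finally, $8\delta\le\eps r/2$. If $d\ge1$, then $r<2d$ and the output is at
most $(1+\eps)d$. If $d=0$, then $r=1$, some candidate is less than $1$, and
the output is $0$.
\end{proof}

\section{The \texorpdfstring{$\Lfirst$}{First} Labeling (Proof of Lemma~\ref{lem:first})}
\label{sec:first}

In this section $G$ is an arbitrary digraph, $P=(p_1,\dots,p_m)$ has length
$0$, and $\dist$ without a subscript means distance in $G$.

\subsection{Selecting the trees}

\begin{lemma}\label{lem:trees}
There are trees $T_q$, for $q\in P$, each either empty or consisting of
shortest paths into $q$ of length at most $2r$, such that:
\begin{enumerate}
\item each vertex belongs to $O(k\log^2n)$ of the trees;
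\item if $p\in P$ and $\dist(s,p)\le r$, then some $q\le_P p$ has $s\in T_q$
and $\dist(s,q)\le\dist(s,p)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the number of bits of $m$, and let $\eta=\delta/h$. Write
$d_i(v)=\dist(v,p_i)$ and $d_0(v)=\infty$. As $P$ has length $0$, the value
$d_i(v)$ is non-increasing in $i$. Let $i^-$ be $i$ with its lowest $1$-bit
cleared, and for $1\le i\le m$ put
\[
V_i=\{v:\ d_i(v)\le 2r\ \text{ and }\ d_i(v)+\eta<d_{i^-}(v)\}.
\]
If $v\in V_i$ and $u$ lies on a shortest path from $v$ to $p_i$, then
$u\in V_i$, because $d_i(u)\le 2r$ and
\[
d_i(u)+\eta=d_i(v)+\eta-\dist(v,u)<d_{i^-}(v)-\dist(v,u)\le d_{i^-}(u).
\]
So a shortest-path tree into $p_i$, restricted to $V_i$, is a tree or is empty.
Call it $T_{p_i}$.

For property~1, let $i<j$ have the same lowest $1$-bit, and let
$v\in V_i\cap V_j$. Then $i\le j^-$, so
$d_j(v)+\eta<d_{j^-}(v)\le d_i(v)\le2r$. Hence $v$ lies in at most $2r/\eta+1$
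sets for each position of the lowest bit, and in at most $h(2kh+1)$ sets in
total.

For property~2, let $p=p_i$. Start from $j=i$, and replace $j$ by $j^-$ as long
as $s\notin V_j$. While $d_j(s)\le2r$, a step increases $d_j(s)$ by at most
$\eta$. There are at most $h$ steps, so by induction
$d_j(s)\le d_i(s)+\delta\le2r$ throughout. In particular $j$ never becomes $0$,
and the process stops with $s\in V_j$. Take $q=p_j$.
\end{proof}

\subsection{The labels}

In each tree $T$, give every vertex $v$ a set $Z_T(v)$ of $O(\log n)$ vertices
such that the tree path between any $u$ and $v$ contains a vertex of
$Z_T(u)\cap Z_T(v)$. To do so, add a centroid to all the sets, delete it, and
recurse on the remaining components. Vertices of $T$ are written with their
preorder and postorder numbers, which allows ancestry tests. A vertex counts as
its own ancestor and descendant.

The \emph{profile} of a vertex $v$ in a subgraph $F$ of $G$ contains, for each
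$\ell\in\Gamma$, the pair $(b,\ell)$, where $b$ is the first vertex of $P$ with
$\dist_F(v,b)\le\ell$, if there is one. A profile has size $O(k)$. If $p\in P$
and $\dist_F(v,p)\le r$, it contains a pair with $b\le_P p$ and
$\ell\le\dist_F(v,p)+\delta$.

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Take the trees of Lemma~\ref{lem:trees}.

\begin{shaded}
\noindent For each tree $T=T_q$ containing $v$, the vertex $v$ stores $q$,
$\up{\dist(v,q)}$ and $Z_T(v)$. For each $c\in Z_T(v)$ it also stores:
\begin{enumerate}
\item if $c$ is a descendant of $v$, the profile of $c$ in $G\setminus v$;
\item if $c$ is an ancestor of $v$, the value $\up{\dist(v,c)}$ and the profile
of $v$ in $G\setminus T[c,q]$;
\item if $c$ is an ancestor of $v$, for each $\ell\in\Gamma$ the last vertex
$y_\ell$ of $T[c,q]$ such that
$\dist_{G\setminus T[c,y_\ell]}(v,q)\le\ell$, if there is one.
\end{enumerate}
\end{shaded}

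\step{Size.}
There are $O(k\log^2n)$ trees, $O(\log n)$ choices of $c$ in each, and $O(k)$
words per choice.

\step{Decoding.}
Consider each tree $T=T_q$ containing $s$. If $f\notin T[s,q]$, list
$(q,\up{\dist(s,q)})$. Otherwise, choose $c\in Z_T(s)\cap Z_T(f)$ on $T[s,f]$,
and list:
\begin{enumerate}
\item[(A)] $(b,\up{\dist(s,c)}+\ell)$ for each $(b,\ell)$ in the profile of $c$
in $\Gf$, which $f$ stores;
\item[(B)] each pair in the profile of $s$ in $G\setminus T[c,q]$, which $s$
stores;
\item[(C)] $(q,\ell)$ for each $\ell$ such that $f\in T[c,y_\ell]$, where
$y_\ell$ is stored by $s$.
\end{enumerate}

\step{Correctness.}
Every listed pair is witnessed by a walk that avoids $f$. If $f\notin T[s,q]$,
the witness is $T[s,q]$. In~(A), the profile is empty if $c=f$, and otherwise
$T[s,c]$ avoids $f$. In~(B) and~(C), the deleted part of $T$ contains $f$. This
proves~(a).

For~(b), let $R$ be a shortest $s$-to-$p$ path in $\Gf$, with $\len(R)\le r$.
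Lemma~\ref{lem:trees} gives $q\le_P p$ with $s\in T=T_q$ and
$\dist(s,q)\le\dist(s,p)+\delta$. If $f\notin T[s,q]$, the pair
$(q,\up{\dist(s,q)})$ is as required. Otherwise, let $c$ be the vertex chosen
by the decoder. There are three cases.

\step{Case 1: $R$ meets $T[c,f]$,} say at $x$.
Since $x\neq f$, the walk $T[c,x]\cdot R[x,p]$ avoids $f$. Also
$\dist(s,c)+\len(T[c,x])=\dist(s,x)\le\len(R[s,x])$. Hence
$\dist(s,c)+\dist_{\Gf}(c,p)\le\len(R)$. Then~(A) lists a suitable pair, as its
two roundings add at most $2\delta$.

\step{Case 2: $R$ avoids $T[c,q]$.}
Then $R$ is a path in $G\setminus T[c,q]$, and~(B) lists a suitable pair.

\step{Case 3: $R$ avoids $T[c,f]$ but meets $T[f,q]$,} say at $x$.
Since $T[s,q]$ is a shortest path in $G$,
\[
\len(T[x,q])=\dist(s,q)-\dist(s,x)\le\dist(s,p)+\delta-\dist(s,x)
\le\dist(x,p)+\delta .
\]
So the walk $R[s,x]\cdot T[x,q]$ has length at most $\len(R)+\delta$, and it
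avoids $T[c,f]$. For $\ell=\up{\len(R)+\delta}\in\Gamma$, the vertex $y_\ell$
therefore exists and is not earlier than $f$. Hence~(C) lists $(q,\ell)$.
\end{proof}

\section{The \texorpdfstring{$\Lend$}{End} Labeling (Proof of Lemma~\ref{lem:end})}
\label{sec:end}

Fix a plane embedding of $G$. An edge from a vertex outside $P$ to a vertex of
$P$ enters $P$ from the left or from the right. At the two endpoints of $P$ we
count it as entering from the left. For a side $\sigma$, let $G_\sigma$ have
all vertices of $G$, the edges with no endpoint on $P$, and the edges entering
$P$ from side $\sigma$.

Let $U_\sigma$ be the following undirected graph. Restrict $G_\sigma$ to the
vertices whose distance to $P$ in $G_\sigma$ is at most $r$. Add the edges of
$P$, and add a root $\rho$ adjacent to every vertex of $P$. No edge is attached
to the other side of $P$, so the edges of $\rho$ can be drawn there, and
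$U_\sigma$ is planar. These edges and a shortest-path forest into $P$ in
$G_\sigma$ form a spanning tree. Apart from $\rho$, a vertical path consists of
at most one vertex of $P$ and at most one directed path of $G\setminus P$, of
length at most $r$.

Apply Lemma~\ref{lem:decomp} to $U_\sigma$. For a piece $C$, the set
$\Sigma(C)$ is a union of $O(\log n)$ vertical paths, so it contains
$O(\log n)$ vertices of $P$. Let $\QQ(C)$ consist of:
\begin{enumerate}
\item[(i)] each vertex of $P\cap\Sigma(C)$, as a one-vertex path;
\item[(ii)] each maximal subpath of $P$ that avoids $\Sigma(C)$;
\item[(iii)] short paths disjoint from $P$, $O(k)$ for each vertical path, that
cover the rest of $\Sigma(C)\setminus\{\rho\}$.
\end{enumerate}
Thus $\QQ(C)$ is a family of $O(k\log n)$ short paths of $G$, and those of
types~(i) and~(ii) partition the vertices of $P$.

\begin{proof}[Proof of Lemma~\ref{lem:end}]
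The auxiliary graphs serve only to select paths. The labels themselves are
computed in the whole graph $G$.

\begin{shaded}
\noindent For each side $\sigma$, each piece $C$ of $U_\sigma$ containing $v$,
and each $Q\in\QQ(C)$, the vertex $v$ stores its label in $\Lvia_{G,Q}$.
\end{shaded}

\step{Size.}
There are $O(k\log^2n)$ such paths $Q$, each contributing $O(k^2\log^3n)$
words.

\step{Decoding.}
Return the smallest estimate given by Corollary~\ref{cor:via}, over the paths
$Q$ that appear in all three labels and do not contain $f$. If there is no such
path, return $\infty$.

\step{Correctness.}
The output is always an estimate. Let $R$ be a shortest $s$-to-$t$ path in
$\Gf$, and suppose $\len(R)\le r$. Let $p$ be the first vertex of $R$ that lies
on $P$, which exists because $t\in P$. Then $R[s,p]$ lies in $U_\sigma$ for
some side $\sigma$. Let $C$ be the smallest piece of $U_\sigma$ containing $s$,
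$t$ and $f$. All paths of $\QQ(C)$ appear in the three labels. By
Corollary~\ref{cor:via}, it suffices to show that $R$ meets one that does not
contain $f$.

Suppose it does not. As $f\in P$, exactly one path $I\in\QQ(C)$ contains $f$,
and $R$ meets no other. Since $\QQ(C)$ covers $P$, both $p$ and $t$ lie on $I$.
As $t\ne f$, the path $I$ is of type~(ii), so it avoids $\Sigma(C)$. Every
vertex of $\Sigma(C)\setminus\{\rho\}$ then lies on a path of $\QQ(C)$ other
than $I$, so $R$ avoids $\Sigma(C)$ too. Hence $R[s,p]\cup I$ is a connected
subgraph of $U_\sigma$ that avoids $\Sigma(C)$ and contains $s$, $t$ and $f$.
By~\eqref{eq:child} it lies in a child of $C$, contradicting the choice of $C$.
\end{proof}

\end{document}
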